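\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\hn}{HN}
\DeclareMathOperator{\hf}{HF}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}

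\begin{document}

\title[A counterexample to the Hofer--Zehnder dichotomy]{A counterexample to the Hofer--Zehnder dichotomy for symplectic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atallah, Bator\'eo and Ferreira proved that a symplectic isotopy of a closed surface of positive genus has infinitely many periodic points once its homological count of fixed points exceeds the rank of the Novikov homology of its flux. They asked whether this remains true in higher dimensions. We show that it does not. In every even dimension at least $124$ we construct a closed symplectic manifold with a smooth symplectic flow that has a single periodic point, whose local Floer homology has larger rank than the Novikov homology of the flux.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{The theorem of Franks and its symplectic variants}
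By the work of Franks \cite{Fra92,Fra96}, an area preserving homeomorphism of the two-sphere with three periodic points has infinitely many. Hofer and Zehnder \cite[p.~263]{HZ94} conjectured a similar dichotomy for Hamiltonian diffeomorphisms in all dimensions, with the threshold given by the Arnold conjecture. Shelukhin \cite{She22} proved a homological form of it, in which each fixed point is counted with the rank of its local Floer homology, for monotone manifolds with semisimple even quantum homology. Further cases and related results are in \cite{AL23,BX24,BSWX26}.

Now let $\psi_t$ be a symplectic isotopy of a closed symplectic manifold $(M,\om)$, starting at the identity, with flux $[\theta]\in\h^1(M;\R)$. Following L\^e and Ono \cite{LO95}, the role of the total Betti number is taken by the rank of the Morse--Novikov homology $\hn(\theta)$. The corresponding form of the dichotomy asserts that, when the set $\mathrm{Fix}_0(\psi_t)$ of contractible fixed points is finite, the inequality
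\begin{equation}\label{eq:HZ}
\sum_{x\in\mathrm{Fix}_0(\psi_t)}\dim\hf^{\mathrm{loc}}(\psi_1,x)>\dim_{\Lambda_\theta}\hn(\theta)
\end{equation}
forces $\psi_1$ to have infinitely many periodic points. Here and below the ground field is $\Q$.

For surfaces of genus $g\geq1$, where the right-hand side is $2g-2$ if the flux is non-zero, this follows from the main theorem of Atallah, Bator\'eo and Ferreira \cite[Theorem~1.1]{ABF24}. Their theorem extends a result of Ginzburg and G\"urel on the torus \cite{GG09} and is closely related to the work of Le Calvez \cite{LC22}. In \cite[Section~1.3]{ABF24} they ask whether \eqref{eq:HZ} has the same consequence in higher dimensions. In \cite{ABF26} they obtain infinitely many periodic points for non-degenerate isotopies in two situations: on symplectically Calabi--Yau manifolds of dimension $2n\geq4$ when $\hn(\theta)$ is non-zero in one of the degrees $0,1,2n-1,2n$, and on the standard four-torus when some fixed point has even mean index.

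\subsection{A symplectic flow with a single periodic point}
Our main result answers the question of \cite{ABF24} in the negative. The dichotomy fails even for autonomous flows, and hence for maps arbitrarily $C^\infty$-close to the identity.

\begin{thm}\label{thm:main}
For every $n\geq62$ there are a closed connected symplectic manifold $(M,\om)$ of dimension $2n$ and a smooth closed one-form $\theta$ on $M$ whose symplectic flow $\psi_t$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The flow has one rest point $x$ and no other closed orbit. Thus, for every $t>0$, the point $x$ is the only periodic point of $\psi_t$, contractible or not.
\item For every $t>0$,
\[
\dim\hf^{\mathrm{loc}}(\psi_t,x)>\dim_{\Lambda_{t\theta}}\hn(t\theta).
\]
\end{enumerate}
\end{thm}

The statement cannot be repaired by multiplying the threshold by a universal constant.

\begin{cor}\label{cor:ratio}
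For every $C>0$ there is a symplectic flow on a closed symplectic manifold which satisfies \textup{(i)} and for which $\dim\hf^{\mathrm{loc}}(\psi_1,x)>C\dim_{\Lambda_\theta}\hn(\theta)$.
\end{cor}

\begin{remark}
Pseudotranslations were introduced in \cite{ABF24} to describe the symplectic isotopies with finitely many periodic points. Their definition asks for the two sides of \eqref{eq:HZ} to be equal along a sequence of iterates. For the isotopy in Theorem~\ref{thm:main} no iterate gives equality.
\end{remark}

\begin{remark}
In our examples the flux is non-zero, the linearized flow at $x$ is the identity, and $[\om]$ is not a multiple of a rational class. The examples therefore do not decide the Hamiltonian conjecture or the non-degenerate case of the question. We have not tried to optimize the bound $n\geq62$, and we make no claim for $2\leq n\leq61$.
\end{remark}

\subsection{Proof overview}
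We first allow the flow to stop on a large compact set, and then shrink that set to a point. For the result to be smooth, the flow has to slow down extremely fast near the set.

\begin{definition}\label{def:adm}
A \emph{gauge} is a continuous strictly increasing function $\mu\colon[0,\infty)\to[0,\infty)$ with $\mu(0)=0$. A smooth function or form $G$ is \emph{$\mu$-flat} along a compact set $K$ if for every $k\geq0$ there is a constant $C_k$ such that
\[
|\nabla^kG|\leq C_k\,\mu\big(C_k\dist(\cdot,K)\big)\quad\text{near }K.
\]
An \emph{exact pair} $(K,K_0)$ in a symplectic manifold consists of a compact submanifold $K_0$ of codimension zero, on which the symplectic form is exact and the tangent bundle is symplectically trivial, and a non-empty compact set $K$ in its interior. A closed one-form is \emph{$\mu$-admissible} for $(K,K_0)$ if its zero set is $K$, its flow has no non-constant closed orbit, and on $K_0$ it has a primitive that is $\mu$-flat along $K$.
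\end{definition}

We write $b(\theta)=\dim_{\Lambda_\theta}\hn(\theta)$. The homological count of the zeros of $\theta$ is denoted by $m(\theta)$. It is the rank of the Conley index of the zero set; see Section~\ref{sec:count}. Theorem~\ref{thm:main} is a consequence of the next two results.

\begin{thm}\label{thm:eight}
There are a closed connected symplectic eight-manifold $Y$ and an exact pair in $Y$ such that, for every gauge $\mu$, some $\mu$-admissible form $\theta_Y$ satisfies $m(\theta_Y)>b(\theta_Y)$.
\end{thm}

The manifold $Y$ is a bundle whose fiber $Q$ and base $N$ are symplectic sums of dimension four. Near the zero set the bundle is a product, so the counts $m$ multiply. Globally, the monodromy acts on the Novikov homology of $Q$ by a non-trivial unipotent map, and this makes $b$ smaller than for the product.

On $Q$ the regular levels are three-tori with irrational characteristic flow, as in the examples of Zehnder \cite{Zeh87} and Herman \cite{Her91}. Such tori were combined with symplectic sums by Usher \cite{Ush12}. Stopping the flow on an entire level would leave the symplectic form non-exact near the zero set. We therefore let some orbits pass, and undo the resulting holonomy by a mirror image, in the spirit of Wilson's plug \cite{Wil66}. In $N$ the flow stops on an exact set that separates the manifold. This is modeled on McDuff's exact manifolds with disconnected convex boundary \cite{McD91}.

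\begin{thm}\label{thm:realize}
Let $(K,K_0)$ be an exact pair in a closed connected symplectic eight-manifold $Y$. There are a closed connected symplectic manifold $M$ of dimension $124$ and a gauge $\mu$ with the following property. For every $\mu$-admissible form $\theta_Y$ there is a closed one-form $\theta$ on $M$ which has exactly one zero, vanishes there to infinite order, has no non-constant closed orbit, and satisfies
\[
m(\theta)=m(\theta_Y),\qquad b(\theta)=b(\theta_Y).
\]
\end{thm}

For this we embed $Y$, by the method of Tischler \cite{Tis77}, in a manifold where $K$ is the base of a cone. We arrange for the flow to stop on the whole cone and then collapse the cone. The collapse rests on the flexibility of symplectic embeddings in high codimension, due to Gromov \cite{Gro86}. That flexibility was used by Buhovsky and Opshtein to shrink symplectic discs \cite{BO16}. Collapsing an invariant tree to a single fixed point is the idea behind the $C^0$ counterexample of Buhovsky, Humili\`ere and Seyfaddini to the Arnold conjecture \cite{BHS18}. We give a direct proof of the version we need.

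The two four-dimensional pieces are built in Section~\ref{sec:four} and combined in Section~\ref{sec:eight}. The collapse is described in Section~\ref{sec:collapse}, and the remaining proofs are in Section~\ref{sec:proofs}.

\section{Preliminaries}

The vector field $X_\theta$ of a closed one-form $\theta$ is defined by $\om(X_\theta,\cdot)=\theta$. Thus $\theta(X_\theta)=0$ and $\eta(X_\theta)=-\theta(X_\eta)$.

\subsection{Morse--Novikov homology}
Let $\Lambda$ be the field of series $\sum a_iT^{\lambda_i}$ with $a_i\in\Q$ and $\lambda_i\to+\infty$. Let $\cL_\theta$ be the rank one local system over $\Lambda$ whose holonomy along a loop is $T$ raised to the period of $\theta$. On a closed oriented manifold $M$,
\[
b(\theta)=\dim_\Lambda\h_*(M;\cL_\theta)=\dim_\Lambda\h^*(M;\cL_\theta);
\]
see \cite{Far04}. This number is unchanged when $\theta$ is rescaled, and it is multiplicative under products. It vanishes for a non-exact form on a torus.

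\subsection{The homological count of a zero set}\label{sec:count}
Suppose that the zero set $K$ of $\theta$ is compact and that, near $K$, the form has a primitive $h$ with $h|_K=0$. Take a vector field that vanishes on $K$ and on which $\theta$ is negative elsewhere. Every compact neighborhood of $K$ in the domain of $h$ is then an isolating neighborhood with maximal invariant set $K$. We let $m(\theta)$ be the total dimension of the reduced rational \v Cech cohomology of the Conley index of $K$ \cite{Con78}. It does not depend on the vector field, and it has the following properties.

\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Let $\theta_s$, $s\in[0,1]$, be a smooth family. Suppose that all zeros lie in the interior of one compact set, near which each $\theta_s$ has a primitive vanishing at its zeros. Then $m(\theta_s)$ is constant.
\item\label{M2} The number $m(\theta)$ depends only on the germ of $\theta$ at $K$, and it is multiplicative under products. It equals $1$ for a single non-degenerate zero.
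\item\label{M3} Suppose that $K=\{x\}$, that the Hessian of $h$ vanishes at $x$, and that the symplectic flow $\psi_t$ of $\theta$ has no other closed orbit. Then $\dim\hf^{\mathrm{loc}}(\psi_t,x)=m(\theta)$ for all $t>0$.
\item\label{M4} On a closed manifold, $m(\theta)\geq b(\theta)$.
\end{enumerate}

The first two are the continuation and product properties of the Conley index. For the third, local Floer homology equals local Morse homology when the Hessian vanishes \cite[Section~3]{Gin10}, and the Morse complex of an isolating neighborhood computes the homology of the Conley index \cite{Sal90}.

Property \ref{M4} is a form of the Novikov inequality, and we recall the argument. Fix an isolating neighborhood $U$ and a cutoff function $\chi$ equal to $1$ near $U$, so that $\theta^0=\theta-d(\chi h)$ vanishes on $U$. Make $\theta$ Morse by a small exact perturbation supported close to $K$. The Novikov differential $\partial$ counts negative gradient lines with the weights $T^{-\int\theta^0}$. Lines contained in $U$ have weight $1$ and define the differential $\partial_0$ of the Morse complex of $U$. A line leaving $U$ has energy bounded below independently of the perturbation, so its weight is a positive power of $T$. Hence $\partial$ reduces to $\partial_0$ modulo positive powers of $T$, and $\operatorname{rank}\partial\geq\operatorname{rank}\partial_0$.

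\subsection{Flat functions}\label{sec:flat}
Being $\mu$-flat is preserved by sums, by differentiation, by multiplication with smooth functions, and by pull-back under smooth maps of pairs.

\begin{lem}\label{lem:flat}
Let $C$ be a compact subset of a closed manifold $M$. Let $c\colon M\to M$ be a continuous map which sends $C$ to a point $x$ and restricts to a diffeomorphism $M\setminus C\to M\setminus\{x\}$. There is a gauge $\mu$ such that, for every form $\theta$ that is $\mu$-flat along $C$, the form $c_*\theta$ extends smoothly to $M$ and vanishes to infinite order at $x$.
\end{lem}

\begin{proof}
On the compact set where $1/(j+1)\leq\dist(\cdot,C)\leq1/j$, pushing forward multiplies pointwise $C^k$-norms, for $k\leq j$, by at most some $B_j$. Choose $\mu$ with $B_j\,\mu(j^{-1/2})\leq1/j$ for all $j$. For fixed $k$ and large $j$ we have $C_k/j\leq j^{-1/2}$. Thus every derivative of $c_*\theta$ tends to zero at $x$.
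\end{proof}

Given a gauge $\mu$, choose a smooth non-decreasing function $\gamma\colon[0,\infty)\to[0,1]$ with $0<\gamma(s)\leq\mu(s)$ for $s>0$. Set
\[
f(s)=\int_0^se^{-1/\gamma(s')}\,ds'\quad\text{for }s>0,\qquad f(s)=0\quad\text{for }s\leq0.
\]
The function $f$ is smooth, and $f'$ is non-decreasing. On bounded intervals and for $k\geq1$ we have $|f^{(k)}|\leq C_k\gamma^{-2k}e^{-1/\gamma}$, and $r\mapsto r^{-2k}e^{-1/r}$ is increasing near $0$. Consequently, on bounded intervals,
\begin{align}
|f^{(k)}(s)|&\leq C_k'\,\gamma(s')^{-2k}f'(s')&&\text{for }k\geq1\text{ and }0<s\leq s',\label{eq:f1}\\
|f^{(k)}(s)|&\leq C_{j,k}\,\gamma(s)^j&&\text{for all }j,k\geq0\text{ and }s>0.\label{eq:f2}
\end{align}

\section{Stopping a flow on a symplectic sum}\label{sec:four}

In this section the gauge enters only through the function $f$. All manifolds and all zero sets will be independent of it.

\subsection{The basic model}\label{sec:model}
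Let $Z_0$ be a closed connected symplectic four-manifold, and $F_0\subset Z_0$ a closed symplectic surface whose components have positive square. Assume that $[\om]$ is a real multiple, and $c_1(Z_0)$ an integer multiple, of the Poincar\'e dual of $F_0$.

Blow up points $z_j\in F_0$, using small Darboux balls in which $F_0$ is a complex line, until each component of the proper transform $F$ has square zero. Call the result $Z$. The surface $F$ has a product neighborhood $F\times D^2$, which meets the exceptional sphere $E_j$ in $\{z_j\}\times D^2$. The classes $[\om]$ and $c_1(Z)$ vanish on the open manifold $Z\setminus(F\cup\bigcup E_j)$. There the symplectic form is exact and the tangent bundle is trivial. The meridians of $F$ bound discs in the spheres $E_j$, so
\begin{equation}\label{eq:pi1}
\pi_1(Z\setminus F)=\pi_1(Z_0).
\end{equation}

Give $F\times\R^2$ the coordinates $(z,\sigma,p)$ and the form $\om_F+dp\wedge d\sigma$. Let $\widehat Z$ be its symplectic sum with $Z$ along $F\times\{(0,3/2)\}$ and $F$, performed in small tubular neighborhoods \cite{Gom95}. It contains the \emph{standard part} $F\times(\R^2\setminus\Pi)$, where $\Pi=(-1,1)\times(1,2)$. We call the rest the \emph{core}. The coordinates $z$ and $p$ are used only on the standard part.

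The sphere $E_j$ and the plane $\{z_j\}\times\R^2$ combine to a symplectic plane $S_j\subset\widehat Z$. Put $S=\bigcup S_j$. The inclusion of $Z\setminus(F\cup\bigcup E_j)$ in $\widehat Z\setminus S$ is a homotopy equivalence. Hence
\begin{equation}\label{eq:exact}
\text{on $\widehat Z\setminus S$ the symplectic form is exact and the tangent bundle is trivial.}
\end{equation}

Extend $\sigma$ to each $S_j$ by means of a diffeomorphism $S_j\cong\R^2$ which is the obvious one on the standard part. Then extend it to $\widehat Z$ so that $d\sigma$ vanishes on the symplectic normal bundle of $S$. The complete vector field $\xi=X_{d\sigma}$ equals $\partial_p$ on the standard part. It is tangent to $S$, and its orbits in $S$ run from $p=-\infty$ to $p=+\infty$.

Write $y=(z,\sigma)$, and let $\iota(y,s)$ be the image of $(y,2)$ under the time-$(s-2)$ flow of $\xi$. This defines a symplectic embedding
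\[
\iota\colon(F\times\R^2,\ \om_F+ds\wedge d\sigma)\longrightarrow\widehat Z,
\]
which is the identity where $s\geq2$ or $|\sigma|\geq1$. If the orbit $\iota(y,\cdot)$ meets $\{p=0\}$, let $r(y)$ be the value of $s$ at which it does. Then $p=s-r(y)$ on this orbit for $s\leq r(y)+1$. The function $r$ is smooth on an open set, satisfies $r\leq1$, and vanishes for $|\sigma|\geq1$. Its domain contains $\Delta\times\R$, where $\Delta\subset F$ is a union of small closed discs about the points $z_j$.

Choose a smooth function $\bar P\colon\R\to[-1,3]$ equal to $3$ for $|\sigma|\leq1$ and to $-1$ for $|\sigma|\geq3/2$. Choose $\lambda\colon F\to[0,1]$ supported in the interior of $\Delta$, with $\lambda(z_j)=1$. Put
\[
P(z,\sigma)=(1-\lambda(z))\,\bar P(\sigma)+\lambda(z)\,(r(z,\sigma)-1).
\]
Note that $r-P\leq1$ wherever $r$ is defined. Let $\chi\colon\R\to[0,1]$ equal $1$ on $(-\infty,2]$ and $0$ on some interval $[\ell_0,\infty)$, with $|\chi'|\max|P|\leq1/2$. The same $\chi$ can be used as $\Delta$ shrinks. Define a function $t$ on the image of $\iota$ by $s=t+\chi(t)P(y)$, and set
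\begin{equation}\label{eq:H}
H=f(t)-f(-p).
\end{equation}
Both terms are extended by zero to $\widehat Z$. They are smooth, since $\{t\geq0\}$ and $\{p\leq0\}$ are closed in $\widehat Z$. Let $\bar H$ be defined in the same way with $\bar P$ in place of $P$.

\begin{lem}\label{lem:model}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The critical set of $H$ is $K=\widehat Z\setminus(\{t>0\}\cup\{p<0\})$. It is compact and disjoint from $S$. The function $H$ is $\mu$-flat along $K$, and $\xi H>0$ off $K$.
\item The function $\bar H$ vanishes on the core and depends only on $(\sigma,p)$ on the standard part. Outside a compact set independent of $\mu$, we have $H=\bar H=h(p)$ for a function $h$ with $h'>0$.
\item The support of $H-\bar H$ lies in any given neighborhood of $S$ if $\Delta$ is small enough.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\xi H=f'(t)\,\xi t+f'(-p)$ with $\xi t>0$, and this is positive off $K$. The functions $\max(t,0)$ and $\max(-p,0)$ are locally Lipschitz and vanish on $K$, so \eqref{eq:f2} gives flatness. Outside the core, $K$ lies in $\{|\sigma|\leq3/2,\ 0\leq p\leq3\}$. On $S$ we have $P=r-1$, so each point satisfies $s>P$ or $s<r$. This proves (a).

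The map $\iota$ is the identity on $\{s\geq\bar P\}$, which gives the first assertion in (b). The second follows from the choice of $\bar P$ and $\chi$. Finally, $H-\bar H$ is supported in $\iota(\Delta\times[-2,2]\times[-C,C])$, with $C$ independent of $\Delta$ and $\mu$.
\end{proof}

\subsection{The base}

\begin{prop}\label{prop:N}
There are a closed connected symplectic four-manifold $N$, an exact pair $(K_N,K_{N,0})$, and a smooth map $\kappa\colon N\to\R/\Z$ with the following property. For every gauge $\mu$ there is a $\mu$-admissible form $\theta_N$ such that $d\kappa(X_{\theta_N})=0$ and the map
\[
[d\kappa]\cup\colon\h^1(N;\cL_{\theta_N})\longrightarrow\h^2(N;\cL_{\theta_N})
\]
is non-zero.
\end{prop}

\begin{proof}
Let $Z_0=\R^4/\Z^4$, with the symplectic form
\[
(dx_1\wedge dx_2+dx_3\wedge dx_4)+(dx_1\wedge dx_3+dx_4\wedge dx_2).
\]
The two sets
\[
\{x_3=x_4=0\}\cup\{x_1=x_2=0\},\qquad\{x_2=x_4=\tfrac12\}\cup\{x_1=x_3=\tfrac12\}
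\]
are disjoint. Each consists of two symplectic tori meeting once, transversally and positively. Smoothing the two double points gives a symplectic surface $F_0$ dual to $[\om]$. Its two components have genus two and square two, and each carries all of $\pi_1(Z_0)$. We apply Section~\ref{sec:model} and write $F=F_1\sqcup F_2$.

Deform the circle-valued function $x_1$ on $Z$ so that it is constant near each $E_j$ and is pulled back from $F$ on $F\times D^2$. It then extends to a map $\kappa$ on $\widehat Z$ which is constant near each $S_j$ and independent of $(\sigma,p)$ on the standard part. By Lemma~\ref{lem:model}(b) and (c), we have $d\kappa(X_{dH})=0$ for small $\Delta$.

Take a square $[-R,R]^2$ outside a compact part of whose interior $H=h(p)$, and embed it in $\T^2=(\R/3R\Z)^2$. Replacing $F\times\R^2$ by $F\times\T^2$ in the sum gives a closed manifold $N$, to which $\kappa$, $d\sigma$ and $\xi$ extend. Let $\theta_N=dH$ on the part of $N$ over the square, including the core. On the rest of $F_i\times\T^2$ let
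\[
\theta_N=h_i(p)\,dp+k_i(\sigma)\,d\sigma,
\]
where $h_i>0$ agrees with $h'$ on $[-R,R]$, and $k_i$ vanishes on $[-R,R]$. Choose these functions so that the integrals of $h_1,k_1,h_2,k_2$ are linearly independent over $\Q$. We still have $d\kappa(X_{\theta_N})=0$. The zero set is $K_N=K$, and \eqref{eq:exact} provides a neighborhood $K_{N,0}$ over the square.

Collapsing the part over the square gives a map $N\to\T^2\vee\T^2$, from which the classes $[\theta_N]$ and $[d\sigma]$ are pulled back. The form $\theta_N$ has period zero on any closed orbit. By the independence of the four integrals, the image of such an orbit in $\T^2\vee\T^2$ is null-homologous, so $d\sigma$ has period zero on it as well. But $d\sigma(X_{\theta_N})=-\theta_N(\xi)<0$ off $K_N$. Hence every closed orbit is constant.

By \eqref{eq:pi1} and van Kampen's theorem, $\pi_1(N)=\Z^4\times(\Z^2*\Z^2)$. Indeed, the two new generators coming from $F_i\times\T^2$ commute with the image of $\pi_1(F_i)$, which is all of $\Z^4$, and their commutator is a meridian of $F_i$. The classifying map
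\[
N\longrightarrow\T^4\times(\T^2\vee\T^2)
\]
induces an isomorphism on $\h^1$ and an injection on $\h^2$, for any local coefficients. The class $[d\kappa]$ comes from a non-zero class on $\T^4$. The system $\cL_{\theta_N}$ comes from $\T^2\vee\T^2$, where it has non-zero $\h^1$ because the Euler characteristic is $-1$. The K\"unneth formula finishes the proof.
\end{proof}

\subsection{The fiber}
Fix an irrational number $\alpha$. On $\T^3=\R^3/\Z^3$ put $\om_\alpha=(dx_1-\alpha\,dx_3)\wedge dx_2$.

\begin{prop}\label{prop:W}
There are a compact connected symplectic four-manifold $W$ with boundary $\T^3\times\{p=\pm R\}$, a closed one-form $\eta$ on $W$, an exact pair $(K_W,K_{W,0})$ in its interior, and for every gauge $\mu$ a function $H_W$, such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Near the boundary, $\om_W=\om_\alpha+dp\wedge dx_3$ and $\eta=dx_3$, and $H_W$ is a function of $p$ with positive derivative.
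\item The form $dH_W$ is $\mu$-admissible, and $\eta$ is exact on $K_{W,0}$.
\item Integration of $\eta$ is an isomorphism $\h_1(W;\Z)\to\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Section~\ref{sec:model} to a smooth cubic in $\CP^2$. After scaling the symplectic form, $F=\R^2/\Z^2$ with coordinates $z=(u,v)$ and $\om_F=du\wedge dv$. Fix a closed interval $J\subset\R/\Z$ containing none of the values $u(z_j)$. Take $\Delta$ so small that $H=\bar H$ at all points of the standard part with $u$ near $J$, and that $\Delta$ is disjoint from $\{u\in J\}$.

\step{Step 1: the levels of $H$.}
For $\ell\neq0$ consider the level $\{H=\sgn(\ell)f(|\ell|)\}$. If $\ell>0$, it lies in $\{t>0\}$ and is the image under $\iota$ of a graph $\{s=P_\ell(y)\}$. If $\ell<0$, it lies in $\{p<0\}$ and is a graph $\{p=P_\ell(y)\}$. In both cases $P_\ell(y)$ is smooth in $(\ell,y)$, since $\xi H>0$. Call a function \emph{moderate} if each of its partial derivatives is bounded by a constant times a power of $1/\gamma(|\ell|)$. We claim:
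\begin{enumerate}[label=(\roman*)]
\item $0<\partial_\ell P_\ell\leq3/2$, and $P_\ell=\ell$ for $|\ell|\geq\ell_0$;
\item the function $(\ell,y)\mapsto P_\ell(y)$ is moderate;
\item the limits $P_{0\pm}$ as $\ell\to0^\pm$ are Lipschitz and independent of $\mu$.
\end{enumerate}

Let $q(y)$ be the time that the $\xi$-orbit labelled by $y$, in the relevant chart, spends in the \emph{overlap} $\{t>0\}\cap\{p<0\}$. In the chart $\iota$ it is $\max(r-P,0)\leq1$, or zero where $r$ is undefined. For $|\sigma|\leq1$ its support lies in $\Delta\times[-1,1]$, a compact subset of the domain of $r$. Hence, in either chart, $q$ is Lipschitz, and it is smooth with bounded derivatives on $\{q>0\}$.

If $|\ell|\geq q$, then $P_\ell=\ell+\chi(\ell)P$ for $\ell>0$ and $P_\ell=\ell$ for $\ell<0$. If $|\ell|<q$, the level meets the orbit in the overlap, where $t-p=q$. In this case $P_\ell=P+a$ for $\ell>0$ and $P_\ell=-a$ for $\ell<0$, where $a$ solves
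\[
f(a)-f(q-a)=f(|\ell|).
\]
We have $a\geq|\ell|$ and $a\geq q-a$. Therefore
\[
\frac{\partial a}{\partial|\ell|}=\frac{f'(|\ell|)}{f'(a)+f'(q-a)}\in(0,1],
\]
which gives (i). Every partial derivative of $a$ is a polynomial in the derivatives of $q$ and in quotients $f^{(k)}(s)/(f'(a)+f'(q-a))$, with $k\geq1$ and $s\in\{a,q-a,|\ell|\}$. By \eqref{eq:f1} these quotients are $O(\gamma(a)^{-2k})$, and $\gamma(a)\geq\gamma(|\ell|)$. This gives (ii). Finally $P_{0+}=P+q/2$ and $P_{0-}=-q/2$, which gives (iii).

Let $\bar P_\ell(\sigma)$ describe the levels of $\bar H$ in the same way, and put
\[
G_\ell=P_\ell-\bar P_\ell.
\]
This function vanishes for $|\sigma|\geq3/2$, for $u$ near $J$, and for $|\ell|\geq\ell_0$. It satisfies $|\partial_\ell G_\ell|\leq3/2$, and hence $|G_\ell|\leq3\ell_0/2$.

\step{Step 2: the mirror.}
Put $\eps=1/(3\ell_0)\leq1/6$. Let $I=[4,4+4/\eps]$, with midpoint $\sigma_1$, and let $\mathcal B=\{u\notin J,\ \sigma\in I\}$. Fix $u_0$ in the interior of $J$.

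On the strip $3\leq\sigma\leq5+4/\eps$, where $P$ was equal to $-1$, replace $P$ by a smooth function of $(u,\sigma)$ with values in $[-1,3]$ such that
\begin{itemize}
\item it equals $-1$ near the ends of the strip and for $u=u_0$;
\item it is independent of $u$ for $u\notin J$, and it equals $3$ on $\mathcal B$.
\end{itemize}
Define $H$ again by \eqref{eq:H}. Over $\mathcal B$ its levels are $p=\ell+3\chi(\ell)$ for $\ell>0$ and $p=\ell$ for $\ell<0$. We replace these graphs $P_\ell$ by
\[
P^*_\ell(z,\sigma)=P_\ell(z,\sigma)-\eps\,G_\ell\big(z,\eps(\sigma_1-\sigma)\big).
\]
The correction is supported in the interior of $\mathcal B$. Over $\mathcal B$ we have
\[
\partial_\ell P_\ell^*\geq\tfrac14,\qquad P^*_{0-}\leq\tfrac12,\qquad P^*_{0+}\geq\tfrac52.
\]
So the new graphs foliate the complement of $\{P^*_{0-}\leq p\leq P^*_{0+}\}$. Redefine $H$ over $\mathcal B$ to be $\sgn(\ell)f(|\ell|)$ on the graph of $P_\ell^*$, and to be zero on the remaining set.

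By (ii) and the lower bound on $\partial_\ell P^*_\ell$, the label $\ell$ is a moderate function of $(y,p)$. By \eqref{eq:f2}, every derivative of the new $H$ is therefore $O(\gamma(|\ell|))$. Also $|\ell|\leq4|p-P^*_{0\pm}(y)|$, and by (iii) this is bounded by a multiple of the distance to the critical set. Thus $H$ is smooth and $\mu$-flat along its critical set, and $\xi H>0$ elsewhere. The critical set is $K\sqcup K^*$, where $K^*$ is compact, independent of $\mu$, and contained in
\[
\{u\neq u_0,\ 3<\sigma<5+4/\eps\}.
\]
This open set has the homotopy type of a circle.

\step{Step 3: closing up.}
Let $L=10+4/\eps$. Keep the core and the points of the standard part with $-3\leq\sigma\leq L-3$, and identify $(u,v,L-3,p)$ with $(u+\alpha,v,-3,p)$. Cut off at a large value of $|p|$ and call the result $W$. Put $H_W=H$, $\eta=d\sigma/L$ and $K_W=K\sqcup K^*$.

In the coordinates $x_1=u+\alpha\sigma/L$, $x_2=v$, $x_3=\sigma/L$, and after rescaling $p$, we obtain (a). By \eqref{eq:exact} and the end of Step~2, a small neighborhood $K_{W,0}$ of $K_W$ gives an exact pair, and $\eta$ is exact on it. By \eqref{eq:pi1} the manifold $Z\setminus F$ is simply connected. Hence $\h_1(F)$ and the meridian of $F$ die in $W$, which gives (c).

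It remains to exclude non-constant closed orbits. Along such an orbit $d\sigma(X_{dH})=-\xi H<0$, so the orbit winds around the $\sigma$-circle.

Consider first a non-zero level. On a graph over $F\times\R$, the characteristics, parametrized by $\sigma$, project to the orbits of the graphing function, viewed as a time-dependent Hamiltonian on $F$. For $u\in J$ this Hamiltonian depends only on $(u,\sigma)$, so its flow preserves $u$. For $u\notin J$ it is, up to functions of $\sigma$ alone, the Hamiltonian $G_\ell(z,\sigma)$ followed by $-\eps G_\ell(z,\eps(\sigma_1-\sigma))$. The second runs the isotopy of the first backwards. In both cases, one turn around the $\sigma$-circle changes $u$ by exactly $\alpha$. No characteristic is closed.

A regular point of the zero level lies in the overlap, hence in $\{p<0\}$, and it does not lie over $\mathcal B$. On $\{p<0,\ u\in J\}$ the function $H$ is independent of $v$. So, while an orbit in the zero level crosses $-3\leq\sigma\leq L-3$, either $u$ is a constant in $J$ or $u$ is never in $J$. The first alternative is impossible, since $H=\bar H<0$ at the points with $u\in J$, $\sigma=0$ and $p<0$. The second would take the orbit over $\mathcal B$. This completes the proof of (b).
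\end{proof}

\section{An example in dimension eight}\label{sec:eight}

In this section we prove Theorem~\ref{thm:eight}.

\step{Step 1: the manifold.}
On $W\times N$ consider the closed form
\[
\om_Y=\om_W+\om_N+\alpha\,\eta\wedge d\kappa.
\]
The last term has square zero and has odd degree in each factor, so it does not contribute to $\om_Y^4$. Thus $\om_Y$ is symplectic, and it is joined to the product form by a path of symplectic forms. Near the boundary it equals $\Omega+dp\wedge dx_3$, where
\[
\Omega=dx_1\wedge dx_2+\alpha\,dx_3\wedge d(\kappa-x_2)+\om_N.
\]
The form $\Omega$ on $\T^3\times N$ is preserved by the diffeomorphism
\[
g(x_1,x_2,x_3,y)=(x_1,\ x_2,\ x_3-x_2+\kappa(y),\ y).
\]
Its kernel is spanned by $\mathbf k=\alpha\,\partial_{x_1}+\partial_{x_3}-\alpha X_{d\kappa}$.

Attach the collar $\T^3\times N\times[R,R+1]$ to $W\times N$ along $p=R$, and glue its end $p=R+1$ to the boundary $p=-R$ by $g$. This gives a closed manifold $Y$. On the collar put
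\[
\om_Y=\Omega+dp\wedge\big(dx_3+\varrho(p)\,d(\kappa-x_2)\big),
\]
where $\varrho=0$ near $R$ and $\varrho=1$ near $R+1$. This form is closed and matches at both ends. It is non-degenerate, because the one-form in parentheses takes the value $1$ on $\mathbf k$.

Since $\eta$ is exact on $K_{W,0}$, the form $\om_Y$ is exact on $K_{W,0}\times K_{N,0}$. The tangent bundle is trivial there too. Hence $K=K_W\times K_N$, with a compact smooth neighborhood $K_0$ inside this product, is an exact pair.

\step{Step 2: the flow.}
Given $\mu$, let $\theta_Q$ equal $dH_W$ on $W$, and extend it over the collar as $h(p)\,dp$ with $h>0$, matching at both ends. Set $\theta_Y=\theta_Q+\theta_N$. Using $d\kappa(X_{\theta_N})=0$ we find
\[
X_{\theta_Y}=
\begin{cases}
X_{dH_W}+X_{\theta_N}-\alpha\,\eta(X_{dH_W})\,X_{d\kappa}&\text{on }W\times N,\\
-h(p)\,\mathbf k+X_{\theta_N}&\text{on the collar,}
\end{cases}
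\]
where the vector fields on the right are those of the factors. Both pieces are invariant.

An orbit in the collar projects to an irrational line in $\T^3$, so it is not closed. A closed orbit in $W\times N$ projects to a closed orbit in $W$, hence to a point of $K_W$. It is then an orbit of $X_{\theta_N}$, so it is constant. The zero set of $\theta_Y$ is $K$, and the primitive $H_W+H_N$ on $K_0$ is $\mu$-flat along $K$, where $H_N$ denotes the flat primitive of $\theta_N$. So $\theta_Y$ is $\mu$-admissible.

\step{Step 3: the monodromy.}
The projection $Y\to N$ is a fiber bundle. Its fiber $Q$ is obtained from $W\cup(\T^3\times[R,R+1])$ by gluing the two ends with $(x_1,x_2,x_3)\mapsto(x_1,x_2,x_3-x_2)$. We regard $\theta_Q$ also as a form on $Q$. By \ref{M2} and \ref{M4},
\begin{equation}\label{eq:lower}
m(\theta_Y)=m(\theta_Q)\,m(\theta_N)\geq b(\theta_Q)\,b(\theta_N).
\end{equation}

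The bundle, together with the form $\theta_Q$, is pulled back by $\kappa$ from a bundle over the circle. Up to inversion, the monodromy $\tau$ of the latter is the identity on $W$ and is
\[
\tau(x,p)=(x+\varrho(p)\,e_3,\ p)
\]
on the collar. Here $e_1,e_2,e_3$ is the standard basis of $\Z^3=\h_1(\T^3)$.

Let $i\colon\T^3\to Q$ be the inclusion of a level of the collar, and let
\[
\partial\colon\h_*(Q;\cL_{\theta_Q})\longrightarrow\h_{*-1}(\T^3;\Lambda)
\]
be intersection with that level. The twist changes a cycle by the sweep of its intersection with the level. That is,
\[
\tau_*A-A=\pm\,i_*(e_3\wedge\partial A).
\]
Since $\partial\, i_*=0$, we have $(\tau_*-1)^2=0$.

We claim that $\tau_*\neq1$. By the Mayer--Vietoris sequence and Proposition~\ref{prop:W}(c), the image of $\partial$ in $\h_1(\T^3;\Lambda)=\Lambda^3$ is
\[
\{(a_1,a_2,a_3)\mid a_3=s\,(a_3-a_2)\},
\]
where $s$ is the holonomy along a loop crossing the collar once, suitably oriented. We have $s\neq1$, because $H_W$ is negative at $p=-R$ and positive at $p=R$, and $h>0$. The image contains $e_1$, so there is $A$ with $\partial A=e_1$. For the dual local system $s$ is replaced by $s^{-1}$, so there is $A'\in\h_2(Q;\cL_{-\theta_Q})$ with $\partial A'=(0,s^{-1}-1,s^{-1})$. The intersection pairing gives
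\[
(\tau_*A-A)\cdot A'=\pm\det(e_3,e_1,\partial A')=\pm(s^{-1}-1)\neq0.
\]
This proves the claim.

\step{Step 4: the Novikov homology.}
Let $\mathcal H$ be the local system on $N$ formed by the groups $\h^*(Q;\cL_{\theta_Q})$. It has rank $b(\theta_Q)$. By Step~3 and duality, it is a direct sum of trivial systems of rank one and at least one copy of the system $\mathcal J$, the extension of $\Lambda$ by $\Lambda$ with class $[d\kappa]$. The connecting map of the sequence
\[
0\to\cL_{\theta_N}\to\cL_{\theta_N}\otimes\mathcal J\to\cL_{\theta_N}\to0
\]
is the cup product with $[d\kappa]$, which is non-zero by Proposition~\ref{prop:N}. Hence $\dim\h^*(N;\cL_{\theta_N}\otimes\mathcal J)<2b(\theta_N)$. The Leray--Serre spectral sequence now yields
\[
b(\theta_Y)\leq\dim\h^*(N;\cL_{\theta_N}\otimes\mathcal H)<b(\theta_Q)\,b(\theta_N).
\]
Together with \eqref{eq:lower}, this proves Theorem~\ref{thm:eight}.\qed

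\section{Collapsing a cone}\label{sec:collapse}

\begin{prop}\label{prop:collapse}
Let $(M,\om)$ be a closed symplectic manifold of dimension $2n\geq44$. Let $K_0$ be a compact eight-manifold, and $K$ a non-empty compact subset of its interior. Let $e\colon K_0\times[0,1]\to M$ be a smooth map which sends $K_0\times\{0\}$ to a point $x$ and embeds $K_0\times(0,1]$ in $M\setminus\{x\}$. Suppose that the slices $e(K_0\times\{s\})$, $s>0$, are symplectic, with symplectically trivial tangent bundle. Put $C=e(K\times[0,1])$.

Then there is a continuous map $c\colon M\to M$, homotopic to the identity, which sends $C$ to $x$ and restricts to a symplectomorphism $M\setminus C\to M\setminus\{x\}$.
\end{prop}

\begin{proof}
\emph{Step 1.} We show that, for all open sets $U\supset C$ and $B\ni x$, some Hamiltonian isotopy supported in $U$ fixes $x$ and carries $C$ into $B$.

Choose a small $\delta>0$ with $e(K_0\times[0,2\delta])\subset B$. For $s>0$, the vector $\partial_se$ has non-zero projection to the symplectic normal bundle of the slice. Rotate this projection by a compatible complex structure on that bundle, and thicken $e(K_0\times[\delta/4,1])$ in the resulting direction. We obtain a symplectic submanifold $M'$ of dimension ten, with trivial tangent bundle. The bundle $TM$ is trivial over $M'$, since $e$ is null-homotopic. So the normal bundle of $M'$ is stably trivial of complex rank at least $17$, and hence trivial. A neighborhood of $M'$ is therefore the symplectic product of $M'$ with a small ball in $\CC^{n-5}$.

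Let $\rho_t\colon[0,1]\to[0,1]$, $t\in[0,1]$, be a smooth family of embeddings, equal to the identity on $[0,\delta]$ and for small $t$, with $\rho_1(1)\leq2\delta$. Put $e_t(y,s)=e(y,\rho_t(s))$. This isotopy moves $C$ inside itself into $B$, but it changes the induced two-form. If $\lambda$ is a primitive of $e^*\om$, then
\[
e^*\om-e_t^*\om=d\beta_t,\qquad\beta_t=\lambda-(\mathrm{id}\times\rho_t)^*\lambda,
\]
and $\beta_t$ vanishes for $s\leq\delta$ and for small $t$.

We correct the defect by rapid rotations in the normal directions, as in the method of Nash and Gromov \cite{Gro86}. By Whitney's embedding theorem there are functions $y_1,\dots,y_{17}$ on $K_0\times[0,1]$ which vanish for $s\leq\delta/2$ and whose differentials span the cotangent space for $s\geq3\delta/4$. Write $\beta_t=\sum b_{j,t}\,dy_j$, with smooth coefficients that vanish wherever $\beta_t$ does. Choose $a>0$ such that $at^2+b_{j,t}>0$ for all $t>0$. For large $k$ put
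\[
w_{j,t}=\sqrt{2/k}\,\Big(\sqrt{at^2+b_{j,t}}\ \exp(iky_j)-\sqrt a\,t\Big).
\]
The map $w_t=(w_{1,t},\dots,w_{17,t})$ into $\CC^{17}$ is smooth for $t\geq0$. It vanishes for $t=0$ and for $s\leq\delta/2$, and it is uniformly $O(k^{-1/2})$. It pulls back the standard symplectic form to $\sum db_{j,t}\wedge dy_j=d\beta_t$.

Define $\tilde e_t=(e_t,w_t)$ in the product neighborhood for $s\geq\delta/4$, and $\tilde e_t=e$ for $s\leq\delta/2$. For large $k$ these maps embed $K_0\times(0,1]$, and $\tilde e_t^{\,*}\om=e^*\om$ for all $t$. Moreover $\tilde e_t(K\times[0,1])$ lies in $U$ for all $t$, and in $B$ for $t=1$.

The covector field $\om(\partial_t\tilde e_t,\cdot)$ along $\tilde e_t$ pulls back to a closed one-form on $K_0\times[0,1]$ that vanishes for $s\leq\delta/2$. This form has a primitive vanishing there. Extend the primitive to a function on $M$ which is zero near $x$ and whose differential along $\tilde e_t$ is the given covector field. The resulting Hamiltonian isotopy induces $\tilde e_t$. Cutting off the Hamiltonian outside a small neighborhood of the trace of $C$ completes Step~1.

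\emph{Step 2.} Let $B_j$ be the ball of radius $1/j$ about $x$. We construct Hamiltonian diffeomorphisms $\phi_j$ fixing $x$, and nested open sets $U_j\supset C$ within distance $1/j$ of $C$, such that
\[
\phi_j(U_j)\subset B_j,\qquad\phi_{j+1}=\phi_j\ \text{ outside }U_j.
\]
Start with $\phi_0=\mathrm{id}$ and $U_0=B_0=M$. Given $\phi_j$ and $U_j$, Step~1 provides $\phi$ supported in $U_j$ with $\phi(C)\subset\phi_j^{-1}(B_{j+1})$. Put $\phi_{j+1}=\phi_j\circ\phi$, and take $U_{j+1}$ small enough.

For $k\geq j$ we have $\phi_k(U_j)=\phi_j(U_j)\subset B_j$. So the maps $\phi_j$ converge uniformly to a map $c$, homotopic to the identity, with $c(C)=\{x\}$. On $M\setminus U_j$ it agrees with $\phi_j$. The sets $M\setminus U_j$ exhaust $M\setminus C$, and their images exhaust $M\setminus\{x\}$. The proposition follows.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{A holomorphic plug}
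Let $E=\CC/\Z[i]$ and $A=E^d$. Fix $\zeta\in\CC\setminus\{0\}$, and put $\Xi=\zeta(dw_1+\dots+dw_d)$ on $A$. From now on $B_\rho$ denotes the open ball of radius $\rho$ in $\CC^d$.

\begin{lem}\label{lem:plug}
For every $\rho>0$ there are a K\"ahler manifold $\Phi$ and a proper holomorphic map $\Phi\to\CC^d\times A$, both independent of $\zeta$, with the following properties. The map is biholomorphic over $(\CC^d\setminus\{0\})\times A$ and isometric over $(\CC^d\setminus B_{\rho/2})\times A$. The pull-back of $\Xi$ has exactly one zero $o$, which is non-degenerate, and $\dim\h_*(\Phi;\cL_{\operatorname{Re}\Xi})=1$.
\end{lem}

\begin{proof}
For $k=0,\dots,d$ we construct a chain $P_k\subset\dots\subset P_d$ of complex manifolds, each a hypersurface in the next. The manifold $P_d$ will be an iterated blow-up of $\CC^d\times E^k$, and the others will be compact and lie over $0\in\CC^d$. On $P_k$, the form $\Xi_k=\zeta(dw_1+\dots+dw_k)$ will have a single, non-degenerate zero, and $\cL_{\operatorname{Re}\Xi_k}$ will have homology of rank one.

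For $k=0$ let $P_d$ be the blow-up of $\CC^d$ at the origin, and let $P_0\subset\dots\subset P_{d-1}$ be a flag of linear subspaces of the exceptional divisor, with $P_0$ a point. To pass from $k$ to $k+1$, replace each $P_j$ with $j>k$ by the blow-up $P_j'$ of $P_j\times E$ along $P_k\times\{0\}$.

On $P'_{k+1}$ the form $\Xi_{k+1}$ can vanish only on the exceptional divisor. Take local coordinates $(z,y)$ on $P_{k+1}$ with $P_k=\{z=0\}$, and write $\Xi_k=\zeta\,dh$ and $w=w_{k+1}$. In the chart $w=zv$ we have
\[
\Xi_{k+1}=\zeta\,d\big(zv+h(z,y)\big).
\]
Its zeros are given by $z=0$, $\partial_yh=0$ and $v=-\partial_zh$, and the Hessian determinant of $zv+h$ at a zero is $-\det\partial_y^2h$. The remaining points of the exceptional divisor are the points $w=v'=0$ of the chart $z=wv'$, where $\Xi_{k+1}(\partial_w)=\zeta$. So there is again a single, non-degenerate zero.

The form $\operatorname{Re}(\zeta\,dw)$ is not exact on $E$, so the twisted homology of $P_{k+1}\times E$ vanishes. By the blow-up formula, the twisted homology of $P'_{k+1}$ is that of $P_k$, shifted by two.

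Take $\Phi=P_d$ at the last stage. All centers are compact and lie over $0\in\CC^d$. So at each blow-up the K\"ahler form needs to be changed only over $B_{\rho/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:realize}}
Steps 1--3 below do not involve the form $\theta_Y$.

\step{Step 1: embedding $Y$.}
We first find a complex projective manifold $V_0$ of complex dimension eight, a K\"ahler form $\om_0$ on it, and a smooth map $\phi\colon Y\to V_0$ which is constant on $K_0$, such that
\begin{itemize}
\item the map $\phi^*\colon\h^1(V_0;\R)\to\h^1(Y,K_0;\R)$ is onto;
\item $TY$ is the pull-back of a complex vector bundle on $V_0$;
\item $\phi^*[\om_0]=[\om_Y]$.
\end{itemize}
The space $Y/K_0$ is a finite complex of dimension at most eight. A map from it to a product of elliptic curves achieves the first condition. Since $TY$ is trivial on $K_0$, a map from $Y/K_0$ to a Grassmannian achieves the second. Subtract the pull-backs of K\"ahler classes of these two targets from $[\om_Y]$. The difference comes from $\h^2(Y,K_0;\R)$, because $\om_Y$ is exact on $K_0$. It is therefore a combination, with positive coefficients, of integral classes on $Y/K_0$, each of which is classified by a map to $\CP^8$. The product of all these targets, with a suitable product form, satisfies the three conditions. By the Lefschetz hyperplane theorem, the map from $Y/K_0$ can be deformed into a smooth linear section $V_0$ of complex dimension eight, and the conditions persist.

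Every stable class of complex vector bundles on $V_0$ has a representative of rank eight. Choose $\mathcal E$ of rank eight such that $\phi^*(TV_0\oplus\mathcal E)$ is stably isomorphic to $TY$. The manifold $V_1=\mathbb P(\mathcal E\oplus\CC)$ carries a symplectic form, with small fibers, for which $(V_0,\om_0)$ is a symplectic submanifold with normal bundle $\mathcal E$.

Embed $Y$ in $\R^{16}$ by functions $g_1,\dots,g_{16}$. Every one-form on $Y$ can be written as $\sum f_k\,dg_k$, so $\om_Y-\phi^*\om_0=\sum df_k\wedge dg_k$ for some functions $f_k$. Then
\[
j=(\phi,f_1,g_1,\dots,f_{16},g_{16})\colon Y\longrightarrow V_1\times\R^{32}
\]
is a symplectic embedding. Its normal bundle is stably trivial of complex rank $28$, hence trivial. The second component of $j$ takes values in a ball about the origin, which we place in a large torus $\T^{32}$. Put
\[
V=V_1\times\T^{32}\times(\CC/3\Z[i]).
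\]
For small $\rho>0$, the submanifold $j(Y)\times\{0\}$ has a product neighborhood $Y\times B_{3\rho}$ with $B_{3\rho}\subset\CC^{28}\times\CC$. We take the last coordinate on the ball to be that of the last factor of $V$.

\step{Step 2: the manifold $M$.}
Apply Lemma~\ref{lem:plug} with $d=29$, and let $\Phi_\rho\subset\Phi$ be the part over $B_\rho\times A$. In $V\times A$ replace $Y\times B_\rho\times A$ by $Y\times\Phi_\rho$. The result is a closed connected symplectic manifold $M$ of dimension $2(33+29)=124$, with smooth projections to $V$ and to $A$. We write $Y_o=Y\times\{o\}$.

Choose $\zeta$ so that no non-zero period of $\Xi$ is purely imaginary. On $M$ put $\vartheta=\operatorname{Re}\Xi$, $\eta=\operatorname{Im}\Xi$ and $\xi=X_\eta$. The field $\xi$ is tangent to the factor $\Phi_\rho$ on $Y\times\Phi_\rho$, and to the factor $A$ elsewhere. On these factors it is the metric dual of $\vartheta$. Hence
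\begin{equation}\label{eq:lyap}
\vartheta(\xi)>0\quad\text{off }Y_o.
\end{equation}

\step{Step 3: the cone.}
Near $o$, the primitive of $\vartheta$ on $\Phi$ is an indefinite quadratic form in Morse coordinates. Its null cone has real codimension one, so it is not contained in the part of $\Phi$ over $0\in\CC^{29}$. Follow a ray of this cone from $o$ to a point $(z,a)$ with $z\neq0$, and continue inside $(B_\rho\setminus\{0\})\times\{a\}$. After smoothing and a general position argument within the leaf of $\vartheta$, we obtain an embedded arc $\mathfrak a\subset\Phi_\rho$ that starts at $o$ and on which $\vartheta$ vanishes. We let it leave $\Phi_\rho$ along the positive real axis of the last coordinate of $B_\rho$, with $A$-coordinate $a$.

Continue $K_0\times\mathfrak a$ by the map
\[
K_0\times[\rho,1]\longrightarrow V\times\{a\},\qquad(y,s)\longmapsto(j_s(y),s,a).
\]
Here $j_s$ is $j|_{K_0}$ with its $\R^{32}$-component multiplied by a smooth factor that equals $1$ for $s\leq3\rho$, is positive for $s<1$, and vanishes at $s=1$. Since $\phi$ is constant on $K_0$, the map $j_s$ is an embedding with symplectic image for $s<1$, and $j_1$ is constant.

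Parametrizing the union from its vertex $x$, we obtain a map $e$ as in Proposition~\ref{prop:collapse}, with $e^*\vartheta=0$. Let $C$ be the cone over $K$. It meets $Y_o$ in $K\times\{o\}$. Let $c$ be the map given by Proposition~\ref{prop:collapse}, and $\mu$ the gauge given by Lemma~\ref{lem:flat}.

\step{Step 4: extending $\theta_Y$.}
Let $\theta_Y$ be $\mu$-admissible, with flat primitive $H$ on $K_0$. By the first condition in Step~1 we can write $\theta_Y=\phi^*\beta+dG$. Here $\beta$ is a closed form on $V_0$ vanishing near the point $\phi(K_0)$, and $G=H$ on $K_0$. Pull $\beta$ back to $V$, and let $\pr$ denote the projection to $Y$. On $Y\times B_{3\rho}$ we have $\pr^*\theta_Y-\beta=d\tilde G$ with $\tilde G|_Y=G$. Set
\[
\theta_V=\beta+d(\chi\tilde G),
\]
where $\chi$ is a cutoff function on $B_{3\rho}$ equal to $1$ on $B_\rho$, and pull $\theta_V$ back to $M$. On $Y\times\Phi_\rho$ it equals $\pr^*\theta_Y$. It follows that
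\begin{equation}\label{eq:commute}
\theta_V(\xi)=0\quad\text{on }M.
\end{equation}

Near the part $\rho\leq s\leq1$ of $C$ the form $\beta$ vanishes, and $\tilde G=H\circ\pr$ wherever $\tilde G$ is defined. So near all of $C$ the form $\theta_V$ has the primitive $\chi\cdot(H\circ\pr)$, extended by zero. This primitive is $\mu$-flat along $C$.

\step{Step 5: stopping $\vartheta$ on the cone.}
The image of $e$ is contractible and $e^*\vartheta=0$. Hence, near this image, $\vartheta$ has a primitive $h$ which vanishes on it. We claim that for every small neighborhood $U$ of $C$ there is a function $h_U$ such that $h_U-h$ is supported in $U$, and
\begin{equation}\label{eq:hU}
h_U=0\ \text{ near }C,\qquad\xi h_U\geq0,\qquad dh_U=0\ \text{ at the points of }Y_o.
\end{equation}

Choose $\chi_0\colon M\to[0,1]$ supported in $U$, equal to $1$ near $C$, and independent of the $\Phi$-coordinate near $Y_o$. Then $\xi\chi_0=0$ near $Y_o$. Away from $Y_o$ the field $\xi$ is transverse to $\{h=0\}$. Restricting $\chi_0$ to $\{h=0\}$ and transporting it along short orbits of $\xi$, we may therefore also assume that $\xi\chi_0=0$ on $\{|h|\leq\delta\}$, for some $\delta>0$. Let $\varphi$ be smooth and non-decreasing, zero near $0$, and equal to the identity outside $(-\delta,\delta)$. Then
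\[
h_U=(1-\chi_0)\,h+\chi_0\,\varphi(h)
\]
satisfies $\xi h_U=(1-\chi_0+\chi_0\varphi'(h))\,\xi h\geq0$. The other two conditions in \eqref{eq:hU} are immediate.

Take neighborhoods $U_k$ shrinking to $C$, and set
\[
\vartheta'=\sum_k\eps_k\big(\vartheta+d(h_{U_k}-h)\big),\qquad\eps_k>0,\quad\sum_k\eps_k=1.
\]
Each $h_{U_k}$ vanishes near $C$. So, if the $\eps_k$ decrease fast enough, $\vartheta'$ is smooth and its primitive $\sum\eps_kh_{U_k}$ is $\mu$-flat along $C$. The form $\vartheta'$ is cohomologous to $\vartheta$ and vanishes at the points of $Y_o$. By \eqref{eq:lyap} and \eqref{eq:hU}, we have $\vartheta'(\xi)>0$ off $C\cup Y_o$.

Now put $\theta'=\theta_V+\lambda\vartheta'$. We choose $\lambda>0$ outside a countable set, so that $\theta'$ has non-zero period on every loop on which $\vartheta$ has non-zero period. The submanifold $Y_o$ is invariant under the flow of $\theta'$ and carries the flow of $\theta_Y$. Off $C\cup Y_o$, equation \eqref{eq:commute} gives
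\[
\eta(X_{\theta'})=-\theta'(\xi)<0.
\]
A closed orbit there would have non-zero $\eta$-period. By the choice of $\zeta$ it would have non-zero $\vartheta$-period, and hence non-zero $\theta'$-period. This contradicts $\theta'(X_{\theta'})=0$. Thus the zero set of $\theta'$ is $C$, and there is no non-constant closed orbit.

\step{Step 6: the collapse.}
The form $\theta'$ is $\mu$-flat along $C$. By Lemma~\ref{lem:flat}, $\theta=c_*\theta'$ is a smooth closed form on $M$ vanishing to infinite order at $x$. The map $c$ conjugates the flow of $\theta'$ on $M\setminus C$ to that of $\theta$ on $M\setminus\{x\}$. Hence $x$ is the only zero of $\theta$, and there is no other closed orbit.

We compute $b(\theta)$. Loops can be pushed off $C$, and $c$ is homotopic to the identity, so $[\theta]=[\theta_V+\lambda\vartheta]$. Cover $M$ by $Y\times\Phi_\rho$ and $(V\setminus(Y\times\{0\}))\times A$. The second set and the intersection are products with $A$, and $\lambda\vartheta$ is not exact on $A$. Their twisted homology therefore vanishes. The Mayer--Vietoris sequence and Lemma~\ref{lem:plug} give
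\[
b(\theta)=b(\theta_Y)\cdot\dim\h_*(\Phi_\rho;\cL_{\lambda\vartheta})=b(\theta_Y).
\]

We compute $m(\theta)$. Take a negative gradient field of $\theta$ and pull it back to $M\setminus C$. Multiply it by a positive function that decays so fast that the product extends smoothly by zero over $C$. The new field can be used to define $m(\theta')$, and the preimage under $c$ of an index pair for $x$ is an index pair for $C$. The two pairs differ by collapsing the cone $C$, so they have the same \v Cech cohomology. Hence $m(\theta)=m(\theta')$.

Finally consider the forms $\theta_V+\lambda((1-s)\vartheta+s\vartheta')$ for $s\in[0,1]$. For $s<1$ the zero set is $K\times\{o\}$, by \eqref{eq:lyap} and \eqref{eq:commute}, and for $s=1$ it is $C$. On a fixed neighborhood of $C$ all these forms have primitives vanishing on $C$. By \ref{M1}, $m(\theta')=m(\theta_V+\lambda\vartheta)$. Near $K\times\{o\}$ the last form is the sum of $\theta_Y$ and a form on $\Phi$ with one non-degenerate zero. By \ref{M2} its count is $m(\theta_Y)$. Therefore $m(\theta)=m(\theta_Y)$.\qed

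\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:ratio}}
Take $Y$ and its exact pair from Theorem~\ref{thm:eight}. Theorem~\ref{thm:realize} provides $M$ and a gauge $\mu$. For this gauge, Theorem~\ref{thm:eight} provides $\theta_Y$. We obtain a form $\theta$ on $M$ with one zero, vanishing Hessian, no other closed orbit, and $m(\theta)>b(\theta)$. By \ref{M3}, this is Theorem~\ref{thm:main} for $n=62$.

For larger $n$, take a Riemann surface of genus two and a holomorphic one-form on it with a double zero. Multiply the form by a complex number so that no non-zero period is purely imaginary. As in Step~5, the flow of its real part has no non-constant closed orbit. At the only zero the primitive is $\operatorname{Re}z^3$ in a suitable coordinate, so the Hessian vanishes and $m=2$. Also $b=2g-2=2$. The product of $M$ with $n-62$ copies of this surface has the required properties, since $m$ and $b$ are multiplicative.

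For Corollary~\ref{cor:ratio}, take the product flow on $M^k$. It has a single closed orbit, the rest point, and its two counts are $m(\theta)^k$ and $b(\theta)^k$. For large $k$ the first exceeds $C$ times the second.\qed

\end{document}
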